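\documentclass{article}
\usepackage{amsmath,amssymb}
\def\bk{\Bbbk}
\def\li{\mathop{\rm log\,index}\nolimits}
\def\pd{\mathop{\rm polydepth}\nolimits}
\def\Ext{{\rm Ext}}
\newcommand{\head}[1]{\par\vspace{3mm}\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\Box$\par}

\title{Exact growth rates in graded Lie algebras of finite polydepth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a non-solvable graded Lie algebra of finite polydepth. F\'elix, Halperin and Thomas proved that, for some $d$, the sums $\sum_{i=k+1}^{k+d}\dim L_i$ outgrow every polynomial. {\bf Theorem 1}: For some $d$ these sums have an exact exponential growth rate $\alpha\in(0,\infty]$. {\bf Theorem 2}: There are at most $\pd L$ pairs $(e_i,\alpha_i)$, with $\alpha_i>0$, that govern the individual dimensions. If no $e_i$ divides $k$ then $L_k$ lies in the radical. For the other $k$, outside a set of density zero, $\dim L_k$ grows at the exact rate $\max\{\alpha_i: e_i\mid k\}$.
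\end{abstract}

\noindent{\bf AMS Classification}: 17B70, 17B55, 55P62

\vspace{2mm}\noindent{\bf Key words}: Graded Lie algebras, polydepth, exponential growth, ranks of homotopy groups.

\vspace{5mm}
The ground field $\bk$ has characteristic other than $2$. Our graded Lie algebras have the form $L=\{L_i\}_{i\geq1}$, with each $L_i$ finite dimensional and with $[x,[x,x]]=0$ for odd $x$. Subspaces, ideals and modules are graded, and $|x|$ is the degree of $x$. For a graded vector space $V$ put
$$\ell_V(k)=\frac{\log\dim V_k}{k},\qquad \li V=\max\{0,\ \limsup_k\ell_V(k)\}.$$

The {\sl grade} of a $UL$-module $M=\{M_i\}_{i\geq0}$ is the least $q$ with $\Ext^q_{UL}(M,UL)\neq0$. The least integer $b\geq 0$ with $\dim M_{\leq n}=O(n^b)$ is written ${\rm polybd}\,M$. F\'elix, Halperin and Thomas \cite{poly} define $\pd L$ as the minimum of ${\rm grade}\,M+{\rm polybd}\,M$. It is at most ${\rm depth}\,L={\rm grade}\,\bk$. When it is finite, the sum ${\rm rad}\,L$ of the solvable ideals is very small: its even part is finite dimensional and $\dim({\rm rad}\,L)_{\leq n}=O(\log n)$ \cite[Theorems 3 and 4]{poly}.

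Their Theorem 5 says that if $L$ has finite polydepth and is not solvable, then for some $d$ the sum $\sum_{i=k+1}^{k+d}\dim L_i$ eventually exceeds each power of $k$. Under the same hypotheses we find the growth rate of this sum, and then that of its individual terms.

\head{Theorem 1.}{\sl Let $L$ be non-solvable and of finite polydepth. Then $\alpha=\li L$ lies in $(0,\infty]$, and for some $d$,
$$\lim_{k\to\infty}\frac1k\log\sum_{i=k+1}^{k+d}\dim L_i=\alpha .$$}

\head{Theorem 2.}{\sl Let $L$ be non-solvable and of finite polydepth. There are positive integers $e_1,\dots,e_r$ and numbers $\alpha_1,\dots,\alpha_r\in(0,\infty]$, with
$$1\leq r\leq\pd L,$$
and a set $\Xi$ of natural density zero, with the following properties.
\begin{enumerate}
\item[(i)] If no $e_i$ divides $k$, then $L_k\subset{\rm rad}\,L$.
\item[(ii)] Let $C$ be a residue class modulo ${\rm lcm}(e_1,\dots,e_r)$ whose members are divisible by some $e_i$. Then
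$$\limsup_{k\in C}\ell_L(k)=\lim_{k\in C\setminus\Xi}\ell_L(k)=\max\{\alpha_i: e_i\mbox{ divides the members of }C\}.$$
\end{enumerate}}

\head{Theorem 3.}{\sl Suppose in addition that $L$ has no infinite dimensional abelian subalgebra, as is the case when its global dimension is finite. Then $\Xi$ may be taken empty, and $L_k=0$ for all large $k$ divisible by no $e_i$.}

\vspace{3mm}
Every list of $r$ pairs $(e_i,\alpha_i)$ occurs in polydepth $r$, and the convergence in Theorem 1 can be arbitrarily slow (see the Example in \S6). We have not been able to decide whether $\Xi$ can always be taken empty.

Let $X$ be a simply connected space with rational homology of finite type and finite Lusternik--Schnirelmann category. Its homotopy Lie algebra $L_X=\pi_*(\Omega X)\otimes\mathbb Q$ has depth at most ${\rm cat}\,X$ and a finite dimensional radical \cite{rad}. Thus we obtain the

\head{Corollary.}{\sl If $\dim L_X=\infty$, then Theorem 2 describes the numbers ${\rm rank}\,\pi_{k+1}(X)=\dim(L_X)_k$, with $r\leq{\rm cat}\,X$. These ranks vanish for all large $k$ divisible by no $e_i$.}

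\head{Remark.} The formula of Theorem 1 was known in several cases with $\alpha<\infty$, all due to F\'elix, Halperin and Thomas. They proved it for finite global dimension \cite{gl}, and for $L_X$ when $X$ is a finite complex, with $d=\dim X-1$ \cite{ann}. For spaces of finite category see \cite{asy,ann}. The topological results start from a quasi-geometric growth sequence supplied by the Sullivan model. Here such sequences are obtained from finite polydepth alone.

The closest results to Theorem 2 that we know concern finite depth. In \cite{odd} the growth of $L$ is compared with that of $\{L_{pk}\}_k$, and in \cite{str} the ideals of $L$, up to an equivalence defined by growth, are shown to form a lattice with at most $2^{{\rm depth}\,L}$ elements.

Two ideas below are borrowed. Comparing an enveloping algebra with orbits in the Cartan--Chevalley--Eilenberg complex comes from \cite{poly}. Controlling $d$ by a small centralizer comes from \cite[Lemma 5]{asy}.

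\vspace{3mm}
Besides the results quoted above, we use three facts from \cite{poly}, numbered as in its arXiv version. Let $I$ be an ideal in $L$.
\begin{enumerate}
\item[(F1)] If $\Ext^p_{UL}(M,UL)\neq0$, the same holds for a monogenic subquotient of $M$ (Lemma 1).
\item[(F2)] $\pd I\leq\pd L$ (Proposition 1).
\item[(F3)] If $\Ext^p_{UL}(M,UL)\neq0$, then $\Ext^{p-q}_{U(L/I)}({\rm Tor}^{UI}_q(M,\bk),U(L/I))\neq0$ for some $q$ (\S2).
\end{enumerate}

\section{Properties of truncated cocycles}

Let $L$ have finite polydepth. Fix a module $M$ realizing it, and put $m={\rm grade}\,M$.

For a subalgebra $E$ put $C_p(E)=\wedge^psE\otimes M$, with divided powers in positive characteristic. Up to suspension this is an $E$-submodule of $E^{\otimes p}\otimes M$, and we give it the grading of the latter. The complex $({\rm Hom}(C_*(E),B),\delta)$ computes $\Ext_{UE}(M,B)$. The values of $\delta h$ in degrees $\leq D$ depend only on the values of $h$ in degrees $\leq D$. So we may speak of cocycles and coboundaries {\sl through degree $D$}.

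Choose an $m$-cocycle $f:C_m(L)\to UL$, homogeneous of some degree $\tau$, that is not a coboundary. Then $f$ is not a coboundary through some degree $D_0\geq1$. Otherwise the truncated solutions of $\delta g=f$ of degree $\tau$ would form an inverse system of non-empty finite dimensional affine spaces, and such a system has a non-empty limit. Put
$$d=D_0+|\tau|.$$
Call a finite set $G$ of homogeneous elements of $L$ {\sl detecting} if the subalgebra $\langle G\rangle$ it generates contains $L_{\leq d}$.

\head{Lemma 1.}{\sl Let $E\supset L_{\leq d}$ be a subalgebra and let $V\subset E_a$, with $a\geq d$. Let $\rho(D,s)$ be the rank of the action map
$$V^{\otimes s}\longrightarrow\bigoplus_{p\leq m}{\rm Hom}(C_p(E)_{\leq D},C_p(E)).$$
Given positive integers $s_0,\dots,s_m$, put
$$D_{p+1}=D_p+as_p,\qquad w=\Big\lfloor\frac{\dim V}{m+1}\Big\rfloor-1-\sum_ps_p,$$
and suppose $w\geq\max s_p$. Then $\rho(D_p,s_p)\geq\binom{w}{s_p}$ for some $p$.}

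\head{proof:} The space $V$ is central in $\mathfrak g=E/E_{>a}$. It generates a free graded commutative subalgebra $S(V)$ of $U\mathfrak g$, over which $U\mathfrak g$ is free. Write $\bar u$ for the image in $S^s(V)$ of $u\in V^{\otimes s}$.

Let $h$ be a homogeneous cocycle through degree $D+as$ with values in a $\mathfrak g$-module. For $v\in V$, Cartan's formula says that $v\cdot h\mp h\circ v$ is the coboundary of the contraction of $h$ with $v$. The contraction lowers the range of definition by $a$. Since $v$ is central, multiplication by $v$ preserves cocycles and coboundaries. Induction on $s$ now shows that
$$\bar u\cdot h\mp h\circ u\quad\mbox{is a coboundary through degree }D, \eqno(1)$$
with a sign independent of $u\in V^{\otimes s}$.

Suppose the lemma fails. Choose independent subspaces $V_0,\dots,V_m$ of $V$, each of dimension $\lfloor\dim V/(m+1)\rfloor$. Let $W_p\subset S^{s_p}(V_p)$ consist of the $\bar u$ for which $u\in V_p^{\otimes s_p}$ kills $C_{\leq m}(E)_{\leq D_p}$. Its codimension is less than $\binom w{s_p}$. Define $\mathfrak g$-modules $B_p$ by $B_m=U\mathfrak g$ and $B_{p-1}={\rm coker}\,\iota_p$, where
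$$\iota_p:B_p\to{\rm Hom}(W_p,B_p),\qquad \iota_p(b)(\bar u)=(-1)^{|b||\bar u|}\,\bar ub .$$
By descending induction, $B_p$ is free over $S(V_0\oplus\cdots\oplus V_p)$, because $\iota_p$ is the identity on the tensor factor $S(V_0\oplus\cdots\oplus V_{p-1})$. Also $B_p$ vanishes in degrees below $-a\sum s_i$.

The map $\iota_p$ is injective in degrees $\leq d$. Indeed, expand a non-zero element of such a degree in a homogeneous $S(V_p)$-basis of $B_p$. A non-zero coefficient $c$ has word length at most $1+\sum s_i$. Fix a monomial of $c$, and $w$ variables not occurring in it. The squarefree monomials of length $s_p$ in these variables remain independent after multiplication by $c$, whether $a$ is even or odd. So the annihilator of $c$ in $S^{s_p}(V_p)$ has codimension at least $\binom w{s_p}$, and cannot contain $W_p$.

We claim that any $B_p$-valued $p$-cocycle $h$ through degree $D_{p+1}$, homogeneous of degree $\tau$, is a coboundary through degree $D_0$. By (1), $\iota_ph=\delta g$ through degree $D_p$, with $g$ of degree $\tau$. If $p=0$ this reads $\iota_0h=0$, so $h=0$ through degree $D_0$. If $p>0$, then $g$ projects to a $B_{p-1}$-valued cocycle through degree $D_p$. By induction $g=\delta g''+\iota_pg'$ through degree $D_0$. Hence $\iota_ph=\iota_p\delta g'$, and so $h=\delta g'$, through degree $D_0$.

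Apply the claim to the image of $f$. Since $E_{\leq d}=L_{\leq d}$ and $(U\mathfrak g)_{\leq d}=(UL)_{\leq d}$, it contradicts the choice of $D_0$.\done

\head{Lemma 2.}{\sl Let $G$ be detecting. If a homogeneous $z\in L$ centralizes $G$ and kills $M_{\leq D_0}$, then $z\in\langle G\rangle$.}

\head{proof:} Put $E=\langle G\rangle$. Through degree $D_0$ we have $f\circ z=0$, so $z\cdot f$ is a coboundary by Cartan's formula. In this range $f$ takes values in $UE$. If $z\notin E$, then $z\cdot UE=UE\cdot z$ is a free direct summand of the left $UE$-module $UL$. Projecting onto it shows that $f$ is a coboundary through degree $D_0$, which is false.\done

\section{Lie algebras with many generators}

The next result has no homological hypothesis. It says that a deficit in one bracket length persists in all larger lengths, up to a factor independent of the number of generators.

\head{Proposition 1.}{\sl Let $H=\bigoplus_{s\geq1}H(s)$ be a graded Lie algebra with a second grading by length. Suppose that $H$ is generated by $H(1)$ and that $\dim H(1)\leq v$, where $v\geq1$. Let $0<\varepsilon\leq1$ and $k\geq4/\varepsilon$. If $\dim H(k)\leq v^{(1-\varepsilon)k}$, then
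$$\dim H(s)\leq(32s)^s\,v^{(1-\varepsilon^2/32)s},\qquad s\geq k.$$}

\head{proof:} Call the elements of a homogeneous basis of $H(1)$ {\sl letters}. The {\sl content} of a bracket of letters is the multiset of its letters. Order contents lexicographically and filter each $H(s)$ accordingly. The associated graded Lie algebra is generated by the letters and has the same dimensions. So we may assume that $H$ is graded by content.

Call a content a {\sl root} if its component is non-zero. A component of length $s$ has dimension at most $s!\leq s^s$, so it suffices to count roots. Since $H(j+1)=[H(1),H(j)]$, there are at most $v^{j-\varepsilon k}$ roots of each length $j\geq k$.

Fix a root of length $s$, and index its letters by $\{1,\dots,s\}$. Put $\eta=\varepsilon/8$.

\vspace{2mm}\noindent{\sl Claim. If $Y\subset\{1,\dots,s\}$ and $\#Y\leq\eta s$, there is a set $B$ of indices whose content is a root, with $k\leq\#B<2k$ and $\#(B\cap Y)\leq\varepsilon k/2$.}

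\vspace{2mm}
Give a set $B$ the weight $\#(B\cap Y)-\eta\,\#B$. Consider partitions of $\{1,\dots,s\}$ into blocks of weight at most $1$, each block carrying a bracket of its letters, such that some bracket using each of these elements once is non-zero. The partition into singletons is one.

Suppose all blocks have size less than $k$. Then there are at least two. The total weight is at most $0$, so some block has weight at most $0$. By the Jacobi identity, our non-zero bracket is a combination of left-normed brackets $[\cdots[[y_1,y_2],y_3],\dots]$ of the block elements, with $y_1$ the element of that block. One of these is non-zero. Merge its first two blocks, and let the new block carry $[y_1,y_2]$. Its weight is at most $1$.

Repeat until a block $B$ has size at least $k$. Then $\#B<2k$ and $\#(B\cap Y)\leq2k\eta+1\leq\varepsilon k/2$. This proves the Claim.

Starting with $Y=\emptyset$, apply the Claim and replace $Y$ by $Y\cup B$, until $\#Y>\eta s$. This takes $t>\eta s/(2k)$ steps. Step $i$ adds $b_i\geq k/2$ new indices, whose content lies in a root of length $j$, with $k\leq j<2k$ and $j\leq b_i+\varepsilon k/2$. For given $b_i$ the number of such contents is at most
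$$\sum_{j<2k}2^j\,v^{b_i-\varepsilon k/2}\leq16^{b_i}v^{b_i-\varepsilon k/2}.$$
There are at most $2^s$ sequences $(b_i)$, and at most $v$ choices for each remaining letter. Since $t\varepsilon k/2\geq\varepsilon^2s/32$, there are at most $32^sv^{s-\varepsilon^2s/32}$ roots of length $s$.\done

\section{Growth of orbits}

We return to the setting of \S1 and fix a detecting set $G$. For $V\subset L_a$, let $V^k\cdot x$ be the span of the elements $[v_1,[v_2,\dots,[v_k,x]\cdots]]$ with $v_i\in V$, and define $V^k\cdot V$ likewise. For a constant $c$, consider the conditions
$$0<\varepsilon\leq\tfrac12,\qquad a\geq c,\qquad k\geq c/\varepsilon,\qquad(\dim V)^{\varepsilon^2}\geq(ak)^c. \eqno(2)$$
Below, ``$c$ large'' means large in terms of $L$, $M$, $f$ and $G$ only.

\head{Lemma 3.}{\sl For $c$ large, {\rm(2)} implies
$$\dim V^{k-1}\cdot V+\sum_{x\in G}\dim V^{k-1}\cdot x>(\dim V)^{(1-\varepsilon)k}.$$}

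\head{proof:} Suppose not. Put $v=\dim V+\#G$ and $\theta=\varepsilon^2/32$. Proposition 1 applies to the semidirect product $H$ of $\langle V\rangle$ with the direct sum of the modules $U\langle V\rangle\cdot x$, $x\in G$, for which
$$H(s)=V^{s-1}\cdot V\ \oplus\ \bigoplus_{x\in G}V^{s-1}\cdot x .$$
We shall contradict Lemma 1 for $E=\langle G,V\rangle$ and $s_p=k^3D_p$.

Here $D_{p+1}=(1+ak^3)D_p$. Thus $T=\max\{D_{m+1}+1,\dim M_{\leq D_{m+1}}\}$ is bounded by a fixed power of $ak$, and $1+\sum s_p\leq T$. For $c$ large, (2) gives
$$v^{\theta/2}>64(m+1)T^2,\qquad w\geq\frac v{2(m+1)},\qquad \frac2{k^2}\leq\frac\theta2,\qquad k\geq5. \eqno(3)$$
Put $\nu=32Tv^{1-\theta}$, so that $1\leq\nu\leq v$. Proposition 1, together with the trivial bound in lengths below $k$, gives
$$\dim H(s+1)\leq v^k\nu^s,\qquad 0\leq s<T .$$

Let $(D,s)=(D_p,s_p)$. Consider the tensors $y_1\otimes\cdots\otimes y_l\otimes\mu$ in which $l\leq D$, each $y_i$ lies in $G$ or in a basis of $V$, and $\mu$ lies in a basis of $M_{\leq D}$. There are at most $v^{D+2}$ of them. Each $(E^{\otimes q}\otimes M)_{\leq D}$ is spanned by images of these tensors under bracketing maps, which are $E$-linear. So an element of $V^{\otimes s}$ that kills them all also kills $C_{\leq m}(E)_{\leq D}$.

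By the Leibniz rule, $V^{\otimes s}$ sends such a tensor into
$$\sum_{i_1+\cdots+i_l\leq s}V^{i_1}\cdot y_1\otimes\cdots\otimes V^{i_l}\cdot y_l\otimes M_{\leq D+as}.$$
This space has dimension at most $(s+1)^Dv^{kD}\nu^sT\leq v^{(k+1)D+1}\nu^s$. Using (3), we get
$$\rho(D,s)\leq v^{2kD}\nu^s\leq(32Tv^{1-\theta/2})^s<(w/s)^s\leq\binom ws .$$
This holds for every $p$, contrary to Lemma 1.\done

\head{Proposition 2.}{\sl
\begin{enumerate}
\item[(i)] The centralizer $Z$ of $G$ in $L$ has at most polynomial growth.
\item[(ii)] For $c$ large, {\rm(2)} implies that $\dim V^k\cdot x\geq(\dim V)^{(1-\varepsilon)k}$ for some $x\in G$.
\end{enumerate}}

\head{proof:} (i) Apply Lemma 3 with $\varepsilon=1/2$, $k=\lceil2c\rceil$ and $V=(Z\cap\langle G\rangle)_a$. The left side of its inequality is zero, so $\dim V<(ak)^{4c}$ for $a\geq c$. By Lemma 2,
$$\dim Z_a\leq\dim V+\dim M_{\leq D_0}\cdot\dim M_{\leq D_0+a}.$$

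(ii) Put $u=\dim V$ and $n=\max_{x\in G}\dim V^k\cdot x$. For $c$ large, $u$ exceeds $3$, $\#G$ and $\dim Z_{ka}$. The map $y\mapsto([y,x])_{x\in G}$ sends $V^{k-1}\cdot V$ into $\bigoplus_xV^k\cdot x$, with kernel inside $Z_{ka}$. Hence $\dim V^k\cdot V\leq u(un+u)$. After enlarging $c$ we may apply Lemma 3 with $\varepsilon/2$ and $k+1$. It gives
$$u^{(1-\varepsilon/2)k}<u(un+u)+un\leq u^3\max\{n,1\}.$$
The assertion follows once $\varepsilon k\geq6$.\done

\vspace{2mm}
The same map, defined on $L_K$, gives
$$\dim L_K\leq\dim Z_K+\sum_{x\in G}\dim[L,L]_{K+|x|}. \eqno(4)$$

\head{Corollary 1.}{\sl If $L$ has finite polydepth then $\li[L,L]=\li L$.}

\head{Corollary 2.}{\sl The following holds for all sufficiently large $a$. Let $J$ be an ideal with $\ell_J(a)\geq a^{-1/5}$, and let $a^2\leq N\leq\exp\sqrt a$. Then there is an $x\in G$ such that
$$\ell_J(K)\geq(1-3a^{-1/10})\,\ell_J(a)$$
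for every $K\in[N,2N]$ with $K\equiv|x|\pmod a$.}

\head{proof:} Take $V=J_a$, $\varepsilon=a^{-1/10}$ and $k=\lfloor2N/a\rfloor$. Then $\varepsilon^2\log\dim V\geq a^{3/5}$, while $\log(ak)\leq\sqrt a+1$. So (2) holds. Let $x$ be given by Proposition 2(ii), and write $K=ia+|x|$, where $1\leq i\leq k$. Since $V^k\cdot x=V^{k-i}\cdot(V^i\cdot x)$, we have
$$\dim J_K\geq\dim V^i\cdot x\geq(\dim V)^{i-\varepsilon k}.$$
Finally, $a(i-\varepsilon k)\geq K-|x|-2\varepsilon N\geq(1-3\varepsilon)K$.\done

\section{Proof of Theorem 1}

From now on $L$ is non-solvable, and $G$ is a homogeneous basis of $L_{\leq d}$.

By \cite[Theorem 5]{poly} there are arbitrarily large $b$ with $\dim L_b\geq b^{20c}$. Apply Proposition 2(ii) with $V=L_b$, $\varepsilon=1/2$ and $k=b^4$. It gives a degree $a=b^5+|x|$ with $\ell_L(a)\geq a^{-1/5}$.

Let $a_0$ be any sufficiently large integer with $\ell_L(a_0)\geq a_0^{-1/5}$, and put
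$$\beta=(1-4a_0^{-1/10})\,\ell_L(a_0)>0.$$
Corollary 2 gives successively $a_{i+1}\in[a_i^2,2a_i^2]$ with $\ell_L(a_{i+1})\geq(1-3a_i^{-1/10})\ell_L(a_i)$. The product of all these factors is at least $1-4a_0^{-1/10}$. Hence $\ell_L(a_{i+1})\geq\beta\geq a_{i+1}^{-1/5}$, and the construction continues.

The intervals $[a_i^2,\exp\sqrt{a_i}]$ cover $[a_0^2,\infty)$. So Corollary 2 gives, for every $N\geq a_0^2$, a $K\in[N,N+\sqrt N]$ with $\ell_L(K)\geq\beta$. In particular, for large $k$ there is such a $K$ in $[k-\sqrt k,k]$.

By (4), whenever $\dim L_K\geq2\dim Z_K$ there is a $K'\in(K,K+d]$ with $\dim L_{K'}\geq\dim L_K/(2\#G)$. At most $\sqrt k+1$ such steps lead into $(k,k+d]$. All of them are permitted, since the dimensions stay above $\exp(\beta k-O(\sqrt k))$ while $Z$ grows polynomially. Therefore
$$\beta\leq\liminf_k\frac1k\log\sum_{i=k+1}^{k+d}\dim L_i\leq\limsup_k\frac1k\log\sum_{i=k+1}^{k+d}\dim L_i\leq\alpha .$$
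Thus $\alpha>0$. We may now let $a_0\to\infty$ along a sequence with $\ell_L(a_0)\to\alpha$, and then $\beta\to\alpha$.\done

\section{Pure ideals}

Put $Q={\rm lcm}(1,\dots,d)$. Let $P_e$ be the subalgebra generated by the $L_k$ with $e\nmid k$. It is an ideal, because elements of degree divisible by $e$ preserve the generating subspace.

\head{Definition:} An ideal $J$ with $\gamma=\li J>0$ is {\sl pure} if, for each $e\leq d$, either $J\subset P_e$ or $\li(J\cap P_e)<\gamma$. Its {\sl period} is
$$\pi={\rm lcm}\{e\leq d: J\not\subset P_e\},$$
a divisor of $Q$.

\head{Proposition 3.}{\sl Let $J$ be pure, with log index $\gamma$ and period $\pi$, and let $\beta<\gamma$. Then $\ell_J(k)\geq\beta$ for all multiples $k$ of $\pi$ outside a set of density zero.}

\vspace{2mm}
We use the Siegel--Walfisz theorem \cite[\S22]{dav} in the following form. For fixed $A$ and $x\to\infty$, uniformly in $q\leq(\log x)^A$, each invertible class modulo $q$ contains $(1+o(1))\,x/(\varphi(q)\log x)$ primes of $[x,2x]$.

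\head{proof:} Call $k$ {\sl $\beta$-large} if $\ell_J(k)\geq\beta$. If $e\nmid k$ then $J_k\subset J\cap P_e$. So by purity there is a $\gamma_0\in(0,\gamma)$ such that all but finitely many $\gamma_0$-large integers are multiples of $\pi$. We need only consider $\beta\in(\gamma_0,\gamma)$. For $\pi\leq t\leq Q$ consider two statements.
\begin{enumerate}
\item[$A(t)$:] For each $\beta$ there is an $\eta>0$ such that, for large $N$, the interval $[N,2N]$ contains at least $\eta N$ integers $a$ that are $\beta$-large and satisfy $\gcd(a,Q)\leq t$.
\item[$B(t)$:] For each $\beta$ and large $N$ there is a class $j\bmod e$, possibly depending on $N$, all but $o(N)$ of whose members in $[N,2N]$ are $\beta$-large. Here $e\leq t$, $\pi\mid e\mid Q$, and $e\nmid j$ unless $e=\pi$.
\end{enumerate}
Theorem 1, applied to $J$, gives $A(Q)$. If $t>\pi$ then $B(t)$ implies $A(t-1)$. Indeed $\gcd(j,e)<t$, and the class $j\bmod e$ contains a class $b\bmod Q$ with $\gcd(b,Q)=\gcd(j,e)$. Finally, $B(\pi)$ is the Proposition, since its class must consist of multiples of $\pi$. So it remains to show that $A(t)$ implies $B(t)$. Fix $\beta<\beta'<\beta''<\gamma$.

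\vspace{2mm}\noindent{\bf Step 1.} Let $\mathcal A$ be the set of $\beta'$-large integers of the form $ep$, with $p$ prime and $e\leq\min\{t,d\}$. We show that
$$\#(\mathcal A\cap[N,2N])\gg\frac N{\log N\,\log\log N}. \eqno(5)$$

Put $Y=(\log N)^2$. By $A(t)$, the $\beta''$-large $a\in[Y,Y^2]$ with $\gcd(a,Q)\leq t$ have reciprocal sum $\gg\log Y$. For each of them Corollary 2 gives a $j\in[1,d]$ such that all $K\equiv j\pmod a$ in $[N,2N]$ are $\beta'$-large. The number $e=\gcd(a,j)$ divides $\gcd(a,Q)$, so $e\leq\min\{t,d\}$. Keep a subset $\mathcal S$ of these $a$ on which $j$ and $e$ are constant and which still has reciprocal sum $\gg\log Y$.

For a prime $p\in[N/e,2N/e]$ let $n(p)$ count the $a\in\mathcal S$ with $p\equiv j/e\pmod{a/e}$. These classes are invertible, and $ep\in\mathcal A$ whenever $n(p)>0$. By Siegel--Walfisz,
$$\sum_pn(p)\gg\frac{N\log Y}{\log N},\qquad
\sum_pn(p)^2\ll\frac N{\log N}\sum_{q,q'\leq Y^2}\frac1{\varphi({\rm lcm}(q,q'))}.$$
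The last sum is at most $\prod_{p\leq Y^2}(1+3/p+O(p^{-2}))\ll(\log Y)^3$. The Cauchy--Schwarz inequality now gives (5).

\vspace{2mm}\noindent{\bf Step 2.} Let $\mathcal A_N=\mathcal A\cap[(\log N)^2,N^{1/4}]$. By (5), the members of $\mathcal A$ in $[2^i,2^{i+1}]$ have reciprocal sum $\gg1/(i\log i)$. Summing over $i$ shows that $\sum_{a\in\mathcal A_N}1/a\to\infty$.

Let $a=ep\in\mathcal A_N$, with $N$ large. Then $\pi\mid a$ and $p\nmid Q$, so $\pi\mid e$. If $e=\pi$, apply Corollary 2 to the ideal $J$ of $L$.

If $e\neq\pi$, then $J\subset P_e$ by the definition of $\pi$. By (F2) the Lie algebra $P_e$ has finite polydepth. Because of the way it is generated, it has a detecting set $G_e$ of its own with no degree divisible by $e$. Fix these finitely many sets once and for all, and apply Corollary 2 to $P_e$, $G_e$ and $J$.

In both cases we get a $j$, from a fixed finite set, such that all $K\equiv j\pmod{ep}$ in $[N,2N]$ are $\beta$-large. Moreover $e\nmid j$ unless $e=\pi$.

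For each $N$ choose a pair $(e,j)$ for which the corresponding set $\mathcal P$ of primes has the largest reciprocal sum $\sigma$. Then $\sigma\to\infty$ with $N$. An integer $K=j+en\in[N,2N]$ is $\beta$-large provided that $\omega(n)=\#\{p\in\mathcal P:p\mid n\}$ is positive. Since $\#\mathcal P\leq N^{1/4}$, expanding the square, as in Tur\'an's variance argument, gives
$$\sum_n(\omega(n)-\sigma)^2\ll N\sigma+(\#\mathcal P)^2\ll N\sigma .$$
So $\omega(n)=0$ for only $O(N/\sigma)=o(N)$ of these $n$. This is $B(t)$.\done

\section{Growth in individual degrees}

\head{proof of Theorem 2:} For $1\leq b\leq Q$ put
$$I(b)=\bigcap\{P_e: e\leq d,\ e\nmid b\},$$
the empty intersection being $L$. This ideal contains $L_k$ for every $k\equiv b\pmod Q$.

If $\li I(b)=0$, then $I(b)$ is solvable by Theorem 1 and (F2), so it lies in ${\rm rad}\,L$. Otherwise consider the intersections of $I(b)$ with families of the $P_e$, $e\leq d$. Among those having the same log index as $I(b)$, choose a minimal one. It is pure, and its period divides $b$.

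This produces a finite family of pure ideals, which is non-empty since $I(Q)=L$. Order their pairs (period, log index) by declaring $(\pi,\gamma)\leq(\pi',\gamma')$ if $\pi'\mid\pi$ and $\gamma\leq\gamma'$. Let $(e_1,\alpha_1),\dots,(e_r,\alpha_r)$ be the distinct maximal pairs, with $\alpha_1\leq\cdots\leq\alpha_r$, and let $J_1,\dots,J_r$ be corresponding ideals.

For each $b$, either $I(b)\subset{\rm rad}\,L$, or some $e_i$ divides $b$ and satisfies $\li I(b)\leq\alpha_i$. This gives (i) and the upper bound in (ii). Proposition 3, applied to the $J_i$, gives the lower bound for each threshold $\beta$. A diagonal argument combines the exceptional sets into one set $\Xi$ of density zero.

\vspace{2mm}
It remains to prove $r\leq m$. If $i<j$ then $\li(J_i\cap J_j)<\alpha_j$. This is clear when $\alpha_i<\alpha_j$. When $\alpha_i=\alpha_j$, maximality gives $e_i\nmid e_j$. So some $e\leq d$ has $J_i\not\subset P_e$ and $e\nmid e_j$. Then $J_j\subset P_e$, and the purity of $J_i$ gives the inequality.

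Put $R_i=J_1+\cdots+J_i$, with $R_0=0$. It follows that
$$\li[J_{i+1},R_i]<\alpha_{i+1},\qquad\li(J_{i+1}\cap R_i)<\alpha_{i+1}. \eqno(6)$$
The second inequality comes from the first by Corollary 1, applied to $J_{i+1}\cap R_i$.

We construct, for $0\leq i\leq r$, an ideal $I\subset R_i$ of $L$ and a monogenic $U(L/I)$-module $M'$ such that $M'$ is a subquotient of some $R_i^{\otimes n}\otimes M$ and
$$\Ext^p_{U(L/I)}(M',U(L/I))\neq0\quad\mbox{for some }p\leq m-i .$$
The case $i=r$ gives $r\leq m\leq\pd L$. The case $i=0$ is (F1).

Suppose $I$ and $M'$ are given for some $i<r$. Lift the generator of $M'$ to $\mu\in R_i^{\otimes n}\otimes M$. By (6) and the Leibniz rule, $\li(J_{i+1}\cdot\mu)<\alpha_{i+1}$. By Proposition 3, the even part of $J_{i+1}$ has log index $\alpha_{i+1}$. Using (6) again, we find an $x\in J_{i+1}\setminus R_i$ of even degree $a$ with $x\cdot\mu=0$. Put $I'=I+(J_{i+1})_{>a}$ and $A=U(L/I')$. By (F3), for some $q$,
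$$\Ext_A^{p-q}({\rm Tor}_q^{U(I'/I)}(M',\bk),A)\neq0 .$$
The Tor module is a subquotient of $R_{i+1}^{\otimes(q+n)}\otimes M$. If $q\geq1$, we take the ideal $I'$ and conclude by (F1).

If $q=0$, the module is $M''=M'/I'M'$. The element $x$ is non-zero, even and central in $L/I'$, so it is a central non-zero-divisor of $A$. It kills the generator of $M''$, and hence all of $M''$. Rees's change of rings isomorphism gives
$$0\neq\Ext_A^p(M'',A)\cong\Ext^{p-1}_{A/xA}(M'',A/xA).$$
So the ideal $I'+\bk x$ and the module $M''$ complete the induction.\done

\head{proof of Theorem 3:} In high degrees ${\rm rad}\,L$ is odd, hence abelian. So it is finite dimensional, which gives the last assertion.

Let $z_1,\dots,z_s$ be a homogeneous basis of a maximal abelian subalgebra $\mathfrak a$ of $L_{\rm even}$. The centralizer of $\mathfrak a$ in $L$ has even part $\mathfrak a$. Its part in high degrees is therefore odd and abelian, so the centralizer vanishes above some degree $h$.

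Let $T_i$ consist of the elements of $L_{>h}$ killed by a power of each of ${\rm ad}\,z_1,\dots,{\rm ad}\,z_i$. These are $\mathfrak a$-submodules, with $T_0=L_{>h}$. Also $T_s=0$, since a non-zero element of $T_s$ would generate a module containing a non-zero element of the centralizer. The map ${\rm ad}\,z_i$ is injective on $T_{i-1}/T_i$. Thus, if $q$ is a common multiple of all the $|z_i|$ and all the $e_j$,
$$\dim L_k\leq\dim L_{k+q},\qquad k>h .$$
Since $\Xi$ has density zero, each large $k$ admits a $k'\notin\Xi$ with $k'\equiv k\pmod q$ and $k-o(k)\leq k'\leq k$. The lower bound for $\ell_L(k')$ then passes to $\ell_L(k)$.\done

\head{Example.} Let $e\geq1$ and $0<\alpha<\infty$, and let $\psi\geq0$ be subadditive with $\psi(n)=o(n)$. Let $F$ be the free Lie algebra on a space $W$ concentrated in the degrees $en$, $n\geq2$, with
$$\dim W_{en}=\lfloor n^{-2}\exp(\alpha en-\psi(n))\rfloor .$$
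Since $\sum_{n\geq2}n^{-2}<1$, counting words in the tensor algebra gives
$$\dim W_{en}\leq\dim F_{en}\leq C\exp(\alpha en-\psi(n)).$$
Thus $F$ has depth $1$ and realizes the pair $(e,\alpha)$, with convergence as slow as we please. For $\alpha=\infty$ take $\dim W_{en}=2^{n^2}$.

A direct sum of $r$ such Lie algebras has polydepth $r$ by \cite[Proposition 4]{poly}, and realizes any prescribed list of $r$ pairs. If the $e_i$ are distinct primes, no shorter list describes it. So the bound $r\leq\pd L$ in Theorem 2 is sharp.

\end{document}
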